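\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ks}{ks}

\begin{document}

\title[$h$-cobordisms between $1$-connected $4$-manifolds]{A short proof of the classification of $h$-cobordisms between $1$-connected $4$-manifolds with boundary}
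\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goh's classification of smooth and topological $h$-cobordisms between compact simply-connected $4$-manifolds with boundary. Existence and uniqueness are the $5$- and $6$-dimensional cases of one statement, which we prove by elementary surgery. The proof uses neither surgery obstruction theory nor Freedman's work. Orson--Powell's realization theorem for homeomorphisms, an input to the original proof, is recovered as an application.
\end{abstract}

\maketitle

\section{Introduction}

By work of Lawson \cite{Law} and Kreck \cite{Kre01}, an $h$-cobordism between closed simply-connected $4$-manifolds is determined rel.\ boundary by the isometry of intersection forms that it induces. Goh \cite{Goh} recently obtained the classification for manifolds with boundary. The purpose of this note is to prove his theorem by a simpler argument.

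We first recall the objects involved; details are in Section~\ref{invts}. Let $\CAT\in\{\Diff,\Top\}$, and write $\cH^{\CAT}(M_0,M_1,h)$ for the set of $\CAT$ $h$-cobordisms with boundary $M_0\cup(\del M_0\times I)\cup_h -M_1$, up to $\CAT$-isomorphism rel.\ boundary. Such an $h$-cobordism $W$ induces a homotopy equivalence $\varphi_W\colon M_0\to M_1$ extending $h$. A homotopy self-equivalence $f$ of $M_0$ that fixes the boundary has a \emph{variation}
\[\Delta_f\colon H_2(M_0,\del M_0)\to H_2(M_0),\qquad [c]\mapsto[c-f(c)].\]
If $M_0$ has a spin structure $\fs$, it also has an invariant $\Theta(f)\in H^1(M_0,\del M_0;\ZZ/2)$, the difference between $f^*\fs$ and $\fs$. Finally, $\cV(H_2(M_0),\lambda_{M_0})$ denotes Saeki's group of Poincar\'e variations \cite{Sae}.

\begin{thm}[{\cite[Theorem 1.1]{Goh}}]\label{main}
Let $M_0,M_1$ be compact oriented simply-connected $\CAT$ $4$-manifolds and let $h\colon\del M_0\to\del M_1$ be a $\CAT$-isomorphism. Suppose that $h^{-1}$ extends to an orientation-preserving homeomorphism $F\colon M_1\to M_0$.
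\begin{enumerate}
\item If $M_0$ is not spin, then $W\mapsto\Delta_{F\circ\varphi_W}$ is a bijection
\[\cH^{\CAT}(M_0,M_1,h)\to\cV(H_2(M_0),\lambda_{M_0}).\]
\item If $M_0$ is spin, then $W\mapsto(\Theta(F\circ\varphi_W),\Delta_{F\circ\varphi_W})$ is a bijection
\[\cH^{\CAT}(M_0,M_1,h)\to H^1(M_0,\del M_0;\ZZ/2)\times\cV(H_2(M_0),\lambda_{M_0}).\]
\end{enumerate}
If $M_0=M_1$, $h=\id$ and $F=\id$, then these are isomorphisms of groups, with $h$-cobordisms multiplied by stacking.
\end{thm}

The boundary of $M_0$ may be empty or disconnected. Our approach is to read both invariants on the closed manifold $N=\del W$. The invariant $\Theta$ is a spin structure on $N$. A variation is a class $\rho\in H^2(N;H_2(M_0))$, and it is Poincar\'e exactly when the cup products of the components of $\rho$ vanish. Proposition~\ref{fill} says that a closed $4$- or $5$-manifold that is split into two simply-connected halves, and carries such data, bounds an $h$-cobordism between the halves. Applied to $N$, it gives surjectivity. Applied to $W\cup_N-W'$, it gives injectivity.

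In \cite{Goh} the two directions have separate proofs. Surjectivity uses the realization of the invariants by homeomorphisms \cite[Theorem 3.8]{OP}, which rests on work of Freedman, Boyer and Saeki. In the smooth category it also uses the surgery exact sequence and Novikov pinch maps. Injectivity uses Kreck's modified surgery \cite{Kre99}, where a computation of $H_*(W\cup_N-W')$ shows that an obstruction in the monoid $\tilde\ell_6(\ZZ)$ is elementary. We need none of these steps, and we do not assume the closed case. Apart from basic algebraic and differential topology, our inputs are the three classical facts listed in Section~\ref{markings}.

Several ideas below have earlier sources. Building an $h$-cobordism from an isotropic subgroup of $H_2(N)$ goes back to Wall \cite{Wal} and, for manifolds with boundary, to Boyer \cite{Boy}. Filling in $W\cup_N-W'$ is the strategy of \cite{Kre01} and \cite{Goh}. Our markings are a concrete form of maps to Kreck's normal $2$-type, which Orson--Powell \cite{OP} used for product cobordisms. Their obstruction theory on the cells of $M_0\times I$ is replaced here by a Mayer--Vietoris sequence, which applies to any $h$-cobordism. The individual surgeries are those of Kervaire--Milnor \cite{KM}; compare also Barden \cite{Bar}. What is new is the translation in Lemma~\ref{dictionary} and the resulting common proof of both directions.

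\subsection*{Organization}
Section~\ref{invts} expresses the invariants in terms of $N$, and Section~\ref{surgery} proves Proposition~\ref{fill}. Surjectivity and injectivity are deduced in Sections~\ref{existence} and~\ref{uniqueness}, and the proof of Theorem~\ref{main} is completed in Section~\ref{mainproof}. The application to pseudoisotopies is in Section~\ref{pseudo}.

\subsection*{Conventions}
Manifolds are oriented, and compact unless we say otherwise. Corners are rounded, which by uniqueness of collars does not affect the classification. Coefficients are $\ZZ$ unless indicated. On a smooth manifold we identify smooth and topological spin structures.

\section{Invariants of $h$-cobordisms rel.\ boundary}\label{invts}

\subsection{$h$-cobordisms}
Put $M=M_0$, and let $N$ be the closed $\CAT$ manifold
\[N=M_0\cup(\del M_0\times I)\cup_h-M_1.\]
An \emph{$h$-cobordism rel.\ $h$} is a $\CAT$ manifold $W$, with an identification $\del W=N$, such that $M_0\hookrightarrow W$ and $M_1\hookrightarrow W$ are homotopy equivalences.

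We use $F$ to identify $M_1$ with $M$, and hence $N$ with $\del(M\times I)$, as topological manifolds. Let $p\colon N\to M$ be the projection and let $N_+=(\del M\times I)\cup M_1$. Since $N_+$ is a strong deformation retract of $W$, the map $p|_{N_+}$ extends to a homotopy equivalence $r_W\colon W\to M$, uniquely up to homotopy rel.\ $N_+$. The restriction
\[f_W:=r_W|_{M_0}\colon M\to M\]
fixes $\del M$. It is the map $F\circ\varphi_W$ given by the retraction constructed in \cite[Section 2.1]{Goh}. We abbreviate $\Delta_W=\Delta_{f_W}$ and $\Theta_W=\Theta(f_W)$.

\subsection{Variations}
Put $H=H_2(M)$. The group $H_1(M,\del M)$ is free, as it embeds in $H_0(\del M)$. By duality and universal coefficients, $H$ and $H_2(M,\del M)$ are free and the intersection pairing $\langle-,-\rangle\colon H_2(M,\del M)\times H\to\ZZ$ is perfect. Let $j\colon H\to H_2(M,\del M)$ be the natural map. Let $w\colon H\to\ZZ/2$ be evaluation of $w_2(M)$. Then $w(y)\equiv\langle jy,y\rangle$, and $w=0$ if and only if $M$ is spin.

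For a homomorphism $\Delta\colon H_2(M,\del M)\to H$, define $\Delta^!$ by $\langle x,\Delta^!x'\rangle=\langle x',\Delta x\rangle$. We call $\Delta$ a \emph{Poincar\'e variation} if
\begin{equation}\label{poincare}
\Delta+\Delta^!=\Delta j\Delta^!.
\end{equation}
These form the group $\cV(H,\lambda_M)$, with product $\Delta_1*\Delta_2=\Delta_1+(1-\Delta_1j)\Delta_2$ \cite[Lemma 3.5]{Sae}.

For a class $\rho\in H^2(X;H)$ and a homomorphism $u\colon H\to A$, let $u(\rho)\in H^2(X;A)$ be the class obtained by changing coefficients. If $X$ is a closed $4$-manifold, we call $\rho$ \emph{isotropic} if $u(\rho)\cup v(\rho)$ vanishes on $[X]$ for all $u,v\in\Hom(H,\ZZ)$.

Let $\iota_0,\iota_1\colon H\to H_2(N)$ be induced by the inclusions of $M_0$ and $M_1$. Let $d\colon H_2(M,\del M)\to H_2(N)$ send $[c]$ to the class of $\del(c\times I)$, oriented to agree with $c$ in $M_0$. Thus $p_*d=0$ and $\iota_0=\iota_1+dj$. The map $p$ splits the homology sequence of $(N,N_+)$, so by excision $H_1(N)\cong H_1(M,\del M)$ is free and
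\[(\iota_1,d)\colon H\oplus H_2(M,\del M)\xrightarrow{\ \cong\ }H_2(N).\]
In particular $H^2(N;A)=\Hom(H_2(N),A)$ for every $A$. Any homomorphism $\Delta\colon H_2(M,\del M)\to H$ therefore determines, and is determined by, the class
\[\rho_\Delta\in H^2(N;H),\qquad\rho_\Delta(\iota_1y+dx)=y-\Delta x.\]

\begin{lemma}\label{dictionary}
The class $\rho_\Delta$ is isotropic if and only if $\Delta$ is a Poincar\'e variation. In that case $\rho_\Delta\iota_0$ and $\rho_\Delta\iota_1$ are isomorphisms, and $w(\rho_\Delta)=w_2(N)$.
\end{lemma}

\begin{proof}
We have $\rho_\Delta\iota_1=1$ and $\rho_\Delta\iota_0=1-\Delta j$. The intersection form of $N$ satisfies
\[dx\cdot\iota_0y=dx\cdot\iota_1y=\langle x,y\rangle,\qquad \iota_0y\cdot\iota_1y'=0,\qquad dx\cdot dx'=0,\]
the last because both classes bound in $M\times I$. Put $z_x=dx-\iota_0\Delta^!x$. Then $z_x\cdot(\iota_1y+dx')=\langle x,y-\Delta x'\rangle$, so $z_x$ is Poincar\'e dual to $u(\rho_\Delta)$ for $u=\langle x,-\rangle$. The first assertion follows from
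\[z_x\cdot z_{x'}=\langle x,\rho_\Delta(z_{x'})\rangle=\langle x,(\Delta j\Delta^!-\Delta-\Delta^!)x'\rangle.\]

Now assume \eqref{poincare}. It gives $(1-\Delta j)(1-\Delta^!j)=1$, so $1-\Delta j$ is an automorphism of $H$. Write \eqref{poincare} as $\Delta=-(1-\Delta j)\Delta^!$ and multiply on the left by $1-\Delta^!j$ to get $\Delta^!j\Delta=\Delta+\Delta^!$. Then
\[w(\Delta x)\equiv\langle j\Delta x,\Delta x\rangle=\langle x,\Delta^!j\Delta x\rangle=2\langle x,\Delta x\rangle\equiv0\pmod 2.\]
Hence $w\circ\rho_\Delta=w\circ p_*$, which is $w_2(N)$ because $N=\del(M\times I)$.
\end{proof}

For an $h$-cobordism $W$, let $\rho_W\in H^2(W;H)$ be the class given by $(r_W)_*$. It is the unique class restricting to the identity of $H$ on $M_1$. Restricting to $M_1$ also shows that $w(\rho_W)=w_2(W)$.

\begin{lemma}\label{restrict}
We have $\rho_W|_N=\rho_{\Delta_W}$, and $\Delta_W$ is a Poincar\'e variation.
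\end{lemma}

\begin{proof}
The maps $r_W$ and $p$ agree on $N_+$. So for $x=[c]$ we have
\[(r_W)_*dx=(r_W)_*dx-p_*dx=[f_W(c)-c]=-\Delta_Wx,\]
which proves the formula. A class that extends over $W$ is isotropic, so Lemma~\ref{dictionary} applies.
\end{proof}

\subsection{The spin invariant}
Suppose that $M$ is spin, with spin structure $\fs$. Both $W$ and $M\times I$ have a unique spin structure up to isomorphism. Let $\fs_W$ and $\fs_0$ be their restrictions to $N$. As $N_+$ is simply connected,
\[H^1(M,\del M;\ZZ/2)\cong H^1(N,N_+;\ZZ/2)\cong H^1(N;\ZZ/2).\]

\begin{lemma}\label{theta}
Under this isomorphism, $\Theta_W$ is the difference between $\fs_W$ and $\fs_0$.
\end{lemma}

\begin{proof}
This is a matter of unwinding the definition. Spin structures depend only on the Spivak normal fibration. The pullback $f^*\fs$ is formed using the map of normal fibrations that covers $f$, is the identity over $\del M$, and preserves the collapse map up to homotopy rel.\ boundary. For $f=f_W$, we get such a map by covering the deformation of $W$ onto $N_+$ with a map of stable normal bundles; the collapse map of $W$ is the required homotopy. So $f_W^*\fs$ is obtained by extending $\fs_0|_{N_+}$ over $W$ and restricting to $M_0$. Thus $\fs_W$ and $\fs_0$ agree on $N_+$, and on $M_0$ they are $f_W^*\fs$ and $\fs$.
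\end{proof}

By Lemmas~\ref{restrict} and~\ref{theta}, the maps in Theorem~\ref{main} are well defined.

\section{Surgery theory}\label{surgery}

\subsection{Markings}\label{markings}
In this section $H$ may be any finitely generated free abelian group and $w\colon H\to\ZZ/2$ any homomorphism.

\begin{defn}
A \emph{marking} of a manifold $X$ is a class $\rho\in H^2(X;H)$ with $w(\rho)=w_2(X)$, together with a spin structure on $X$ if $w=0$.
\end{defn}

Our goal is the following statement.

\begin{prop}\label{fill}
Let $n\in\{4,5\}$ and let $X=P_0\cup(\del P_0\times I)\cup-P_1$ be a closed marked $\CAT$ $n$-manifold. Suppose that $P_i$ is simply connected and $\rho\colon H_2(P_i)\to H$ is an isomorphism for $i=0,1$. If $n=4$, suppose also that $\rho$ is isotropic and that $X$ bounds an oriented topological manifold. Then $X$ bounds a $\CAT$ manifold $Y$ over which the marking extends, and such that both inclusions $P_i\hookrightarrow Y$ are homotopy equivalences.
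\end{prop}

We quote the following facts. Only (A) is needed for the smooth case of the proposition, and (C) is not used until Section~\ref{uniqueness}.
\begin{enumerate}[(A)]
\item \cite[Chapter XI]{Sto} The groups $\Omega_q^{\Spin^c}$ for $q=0,\dots,5$ are $\ZZ,0,\ZZ,0,\ZZ^2,0$. Also $\Omega_4^{\Spin}\cong\ZZ$ and $\Omega_5^{\Spin}=0$. There is an equivalence $M\Spin\wedge\CP^\infty\simeq\Sigma^2M\Spin^c$ (see also \cite[Example 7.28]{DDK}).
\item \cite[Essays IV and V]{KS} A topological manifold of dimension $5$ or $6$ without boundary, not necessarily compact, is smoothable if its Kirby--Siebenmann class $\ks\in H^4(-;\ZZ/2)$ vanishes. This is a stable characteristic class.
\item \cite{Sma}, \cite[Essay III]{KS} Let $Y$ be a simply-connected $\CAT$ $6$-manifold with $\del Y=P_0\cup(\del P_0\times I)\cup-P_1$, such that both inclusions $P_i\hookrightarrow Y$ are homotopy equivalences. Then there is a $\CAT$-isomorphism $P_0\times I\to Y$ that is the identity on $P_0\cup(\del P_0\times I)$.
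\end{enumerate}

\subsection{Finding a nullbordism}

\begin{lemma}\label{null}
The manifold $X$ of Proposition~\ref{fill} bounds a simply-connected $\CAT$ manifold $Y$ over which the marking extends. Moreover, $Y$ is obtained by attaching handles of index at least $4$ to a manifold $Z$ with smooth interior, where $Z=Y$ if $\CAT=\Diff$.
\end{lemma}

\begin{proof}
Choose a basis $u_1,\dots,u_k$ of $\Hom(H,\ZZ)$, with $u_1\equiv w$ mod $2$ if $w\neq0$. The classes $a_i=u_i(\rho)$ define a map from $X$ to $B_k=(\CP^\infty)^k$. If $w\neq0$, choose a spin structure on $TX\oplus L$, where $L$ is the line bundle with $c_1(L)=a_1$. All bordisms in this proof carry the map to $B_k$ and the spin structure on $TX$ or $TX\oplus L$, so they are marked. Since $B_k$ is simply connected, surgeries on $0$-spheres and suitably framed circles preserve this structure.

Suppose first that $X$ is smooth. It defines a class in $\Omega_n^{\Spin}(B_k)$ if $w=0$, and in $\Omega_n^{\Spin^c}(B_{k-1})$ if $w\ne0$. By (A), the Atiyah--Hirzebruch spectral sequence shows that $\Omega_q^{\Spin^c}(B_k)$ is zero for $q=3,5$ and free for $q=2,4$, for every $k$. The equivalence in (A) gives
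\[\Omega_n^{\Spin}(B_k)\cong\Omega_n^{\Spin}(B_{k-1})\oplus\Omega_{n-2}^{\Spin^c}(B_{k-1}).\]
By induction, $\Omega_n^{\Spin}(B_k)$ is also zero for $n=5$ and free for $n=4$. For $n=4$ the class of $X$ is therefore detected by its rational characteristic numbers. These are $p_1[X]=3\sigma(X)$ and $(a_i\cup a_{i'})[X]$, and they vanish by hypothesis. So $X$ bounds in both dimensions, and surgery makes the nullbordism simply connected.

Now suppose that $X$ is topological. Surger it to a manifold $X_1$ that is connected if $n=4$, using $0$-spheres, and simply connected if $n=5$, using $0$-spheres and circles. Then $\ks(X_1)=0$: for $n=4$ because $X_1$ is a connected boundary, and for $n=5$ because $H^4(X_1;\ZZ/2)=0$. By (B), $X_1\times\RR$ has a smooth structure. Choose a smooth function on it that differs from the projection to $\RR$ by less than $1$, and let $X_2$ be a regular level set with value greater than $1$. The region between $X_1\times\{0\}$ and $X_2$ is a bordism to the closed smooth manifold $X_2$. The characteristic numbers of $X_2$ vanish as before, so it has a smooth nullbordism. Let $Z$ be the union of the region and this nullbordism, made simply connected by surgeries in its interior. Let $Y$ be the union of $Z$ and the trace of the surgeries from $X$ to $X_1$. Viewed from $X_1$, the handles of the trace have index at least $4$.
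\end{proof}

\subsection{Surgery to an $h$-cobordism}

\begin{proof}[Proof of Proposition~\ref{fill}]
Take $Y$ and $Z$ from Lemma~\ref{null}, and put $K=\ker(\rho\colon H_2(Y)\to H)$. For $i=0,1$ we have $H_2(Y)=H_2(P_i)\oplus K$. Hence $K\cong H_2(Y,P_i)$, and $H_3(Y)\to H_3(Y,P_i)$ is onto.

We will perform surgeries in the smooth interior of $Z$. The pair $(Y,Z)$ is $3$-connected, so this suffices to represent all classes in $H_2(Y)$ and $H_3(Y)$. Every $x\in K$ is represented by an embedded $S^2\times D^{n-1}$, since $w_2(Y)(x)=w(\rho(x))=0$. If $n=5$, every $x\in H_3(Y)$ is represented by an embedded $S^3\times D^3$, by the Hurewicz theorem, the Whitney trick and $\pi_2(SO(3))=0$.

Let $Y^\circ$ be the exterior of such a sphere and $Y'$ the result of surgery on it. Both are simply connected. For a $2$-sphere, $H_2(Y')=H_2(Y^\circ)/\langle\ell\rangle$, where $\ell=[S^2\times\pt]$ maps to $x\in H_2(Y)$. For a $3$-sphere, $H_2(Y')=H_2(Y^\circ)$. In either case $\rho|_{Y^\circ}$ extends over $Y'$, and $w(\rho)=w_2(Y')$ because this holds on $Y^\circ$. If $w=0$, the spin structures of $Y$ and $Y'$ agree on $Y^\circ$ by uniqueness. So $Y'$ again satisfies the conclusion of Lemma~\ref{null}.

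If the sphere has codimension $4$, then $H_2(Y^\circ)\cong H_2(Y)$. If it has codimension $3$ and meridian $m$, there is an exact sequence
\begin{equation}\label{meridian}
H_3(Y)\xrightarrow{\ \cdot\,x\ }\ZZ\xrightarrow{\ 1\mapsto m\ }H_2(Y^\circ)\to H_2(Y)\to0.
\end{equation}
The group $H_3(Y)$ surjects onto $H_3(Y,P_0)\cong H^{n-2}(Y,P_1)$, and hence onto $\Hom(H_{n-2}(Y,P_1),\ZZ)$. So \eqref{meridian} gives the following.
\begin{itemize}
\item[$(*)$] If the image of $x\in H_{n-2}(Y)$ generates an infinite cyclic summand of $H_{n-2}(Y,P_1)$, then $H_2(Y^\circ)\cong H_2(Y)$.
\end{itemize}

\emph{Step 1: for $n=4$, making $K$ free.} Suppose that $x\in K$ has finite order $a>1$, and surger it. The first map in \eqref{meridian} is zero. So $m$ has infinite order, and the torsion of $H_2(Y^\circ)$ injects into that of $H_2(Y)$. We have $a\ell=bm$ for some $b\in\ZZ$. The class $a[S^2\times\pt]-b[\pt\times S^2]\in H_2(\del Y^\circ)$ then bounds in $Y^\circ$, so its self-intersection $\pm2ab$ is zero. Thus $b=0$, and $\ell$ is a nonzero torsion element. It follows that $H_2(Y')=H_2(Y^\circ)/\langle\ell\rangle$ has a smaller torsion subgroup than $H_2(Y)$. Repeating, we make $K$ free.

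\emph{Step 2: killing $K$.} Let $x$ be a member of a basis of $K$ if $n=4$, or of a finite generating set if $n=5$. Then $H_2(Y^\circ)\cong H_2(Y)$, by $(*)$ in the first case and by codimension in the second. So surgery on $x$ replaces $K$ by $K/\langle x\rangle$. Repeating, we get $K=0$. Now $H_q(Y,P_i)=0$ for $q\le2$ and $i=0,1$, and by duality the same holds for $q\geq n-1$. If $n=4$, all the relative homology vanishes.

\emph{Step 3: for $n=5$, killing $H_3(Y,P_i)$.} The groups $H_3(Y,P_0)$ and $H_3(Y,P_1)$ are dual to each other, hence free. They have rank $\chi(P_1)-\chi(Y)$. If this is positive, surger a class $x\in H_3(Y)$ that maps to a basis element of $H_3(Y,P_1)$. By $(*)$ we still have $K=0$, while $\chi(Y')=\chi(Y)+2$. Repeating, we reduce the rank to zero.

In both dimensions we now have $H_*(Y,P_i)=0$ for $i=0,1$, and Whitehead's theorem finishes the proof.
\end{proof}

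\section{Realizing invariants}\label{existence}

We return to $H=H_2(M)$ and $w=w_2(M)$.

\begin{thm}\label{surj}
Every $\Delta\in\cV(H,\lambda_M)$ equals $\Delta_W$ for some $\CAT$ $h$-cobordism $W$ rel.\ $h$. If $M$ is spin, then $\Theta_W$ can be prescribed as well.
\end{thm}

\begin{proof}
Mark $N$ by $\rho_\Delta$. In the spin case, use the spin structure that differs from $\fs_0$ by the prescribed class. Topologically $N$ bounds $M\times I$, so by Lemma~\ref{dictionary} we can apply Proposition~\ref{fill} with $n=4$ and $P_i=M_i$. We obtain an $h$-cobordism $W$ over which the marking extends. The extension of $\rho_\Delta$ restricts to the identity of $H$ on $M_1$, so it is $\rho_W$. Hence $\Delta_W=\Delta$ by Lemma~\ref{restrict}, and $\Theta_W$ is the prescribed class by Lemma~\ref{theta}.
\end{proof}

\section{Uniqueness of $h$-cobordisms}\label{uniqueness}

\begin{thm}\label{inj}
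Let $W,W'$ be $\CAT$ $h$-cobordisms rel.\ $h$ with $\Delta_W=\Delta_{W'}$, and with $\Theta_W=\Theta_{W'}$ if $M$ is spin. Then $W$ and $W'$ are $\CAT$-isomorphic rel.\ boundary.
\end{thm}

\begin{proof}
Let $X=W\cup(N\times I)\cup-W'$, and consider the Mayer--Vietoris sequence
\[H^1(N;A)\xrightarrow{\ \delta\ }H^2(X;A)\to H^2(W;A)\oplus H^2(W';A)\to H^2(N;A).\]
By Lemma~\ref{restrict}, $\rho_W$ and $\rho_{W'}$ agree on $N$. So they are the restrictions of some $\rho\in H^2(X;H)$.

If $M$ is spin, the spin structures of $W$ and $W'$ glue by Lemma~\ref{theta}, and $X$ is marked. If $M$ is not spin, then $w_2(X)-w(\rho)$ vanishes on $W$ and $W'$, so it equals $\delta t$ for some $t\colon H_1(N)\to\ZZ/2$. Since $H_1(N)$ is free and $w$ is onto, $t=w\circ\tilde t$ for some $\tilde t\colon H_1(N)\to H$. Then $\rho+\delta\tilde t$ is a marking of $X$ that still restricts to $\rho_W$ and $\rho_{W'}$.

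Proposition~\ref{fill} with $n=5$ now gives an $h$-cobordism from $W$ to $W'$ with boundary $X$. By (C) it is a product relative to $W\cup(N\times I)$. The other end of this product is a $\CAT$-isomorphism $W\to W'$ that is the identity on $N$.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
The maps are bijective by Theorems~\ref{surj} and~\ref{inj}. Suppose that $M_0=M_1$, $h=\id$ and $F=\id$, and let $W'*W$ be $W'$ stacked on top of $W$. We may take $r_{W'*W}$ to be $r_{W'}$ on $W'$ and $f_{W'}\circ r_W$ on $W$. Then $f_{W'*W}=f_{W'}\circ f_W$.

Let $f,g$ be homotopy equivalences fixing $\del M$. On $H$ we have $f_*=1-\Delta_fj$. Writing $c-fg(c)=(c-f(c))+f(c-g(c))$ gives $\Delta_{fg}=\Delta_f+f_*\Delta_g=\Delta_f*\Delta_g$. In the spin case, $(fg)^*\fs=g^*f^*\fs$ gives $\Theta(fg)=g^*\Theta(f)+\Theta(g)$. Here $g^*$ is the identity, because $H^1(M,\del M;\ZZ/2)$ is a quotient of $H^0(\del M;\ZZ/2)$. So the bijections respect products, and are isomorphisms of groups.
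\end{proof}

\section{Pseudoisotopies}\label{pseudo}

Goh deduced from Theorem~\ref{main} the injectivity in Orson--Powell's classification of homeomorphisms up to pseudoisotopy. As we have not used their realization theorem, we can deduce surjectivity too. This is the only place where we appeal to Freedman's work.

\begin{cor}[{\cite[Theorems 3.1 and 3.8]{OP}}]
Let $M$ be a simply-connected $\CAT$ $4$-manifold. An orientation-preserving $\CAT$-automorphism $G$ of $M$ fixing $\del M$ is determined, up to $\CAT$ pseudoisotopy rel.\ boundary, by $\Delta_G$ together with $\Theta(G)$ if $M$ is spin. If $\CAT=\Top$, all values of these invariants occur.
\end{cor}

\begin{proof}
Let $C_G$ be the $h$-cobordism $M\times I$, with $M_0$ included by $x\mapsto(G(x),0)$ and $N_+$ by the identity. Then $f_{C_G}=G$. An isomorphism $C_G\cong C_{G'}$ rel.\ boundary is a pseudoisotopy between $G'G^{-1}$ and the identity, so the first claim follows from Theorem~\ref{inj}. A simply-connected topological $5$-dimensional $h$-cobordism with a product structure on its side is a product extending that structure \cite[Theorem 7.1A]{FQ}. It is therefore isomorphic to some $C_G$, and the second claim follows from Theorem~\ref{surj}.
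\end{proof}

\begin{thebibliography}{DDK+24}

\bibitem[Bar65]{Bar} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2) \textbf{82} (1965), 365--385.

\bibitem[Boy86]{Boy} S.~Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

\bibitem[DDK+24]{DDK} A.~Debray, S.~K.~Devalapurkar, C.~Krulewski, Y.~L.~Liu, N.~Pacheco-Tallaj, and R.~Thorngren, \emph{The Smith fiber sequence and invertible field theories}, arXiv:2405.04649.

\bibitem[FQ90]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[Goh26]{Goh} A.~Goh, \emph{$h$-cobordisms between $1$-connected manifolds with boundary}, arXiv:2610.22305.

\bibitem[KM63]{KM} M.~A.~Kervaire and J.~W.~Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

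\bibitem[KS77]{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Annals of Mathematics Studies 88, Princeton University Press, 1977.

\bibitem[Kre99]{Kre99} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. (2) \textbf{149} (1999), 707--754.

\bibitem[Kre01]{Kre01} M.~Kreck, \emph{$h$-cobordisms between $1$-connected $4$-manifolds}, Geom. Topol. \textbf{5} (2001), 1--6.

\bibitem[Law88]{Law} T.~Lawson, \emph{$h$-cobordisms between simply connected $4$-manifolds}, Topology Appl. \textbf{28} (1988), 75--82.

\bibitem[OP25]{OP} P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected $4$-manifolds with boundary}, J. Differential Geom. \textbf{131} (2025), 199--275.

\bibitem[Sae06]{Sae} O.~Saeki, \emph{Stable mapping class groups of $4$-manifolds with boundary}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2091--2104.

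\bibitem[Sma62]{Sma} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem[Sto68]{Sto} R.~E.~Stong, \emph{Notes on cobordism theory}, Mathematical Notes, Princeton University Press, 1968.

\bibitem[Wal64]{Wal} C.~T.~C.~Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\end{thebibliography}

\end{document}
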